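\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\X}{{\bf X}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{main}{Main Theorem}

\begin{document}

\begin{center}
\textbf{\large On the maximum number of invariant algebraic curves\\
of planar polynomial differential systems}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A planar polynomial system of degree $n$ without a rational first integral
has at most $3n$ invariant straight lines, whereas the Darboux--Jouanolou bound
for its invariant algebraic curves is quadratic in $n$. We prove that, for
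every $k$, such a system has at most $An$ irreducible invariant curves of
degree between $k$ and $2k$, and at most $An\log(2+k/n)$ of degree at most $k$.
The constant $A$ is absolute, and nothing is assumed about the singular
points of the system or of the curves.
\end{abstract}

\section{Introduction and statement of the main results}

Let $P,Q\in\C[x,y]$ and let $n\ge1$ be the larger of their degrees. We study
the differential system
\begin{equation}\label{sys}
\frac{dx}{dt}=P(x,y),\qquad \frac{dy}{dt}=Q(x,y),
\end{equation}
of {\it degree} $n$, and its vector field $\X=P\,\partial_x+Q\,\partial_y$.
Real systems are included; for them we count real and complex curves alike.

By an {\it invariant curve} we always mean an irreducible algebraic curve
$f=0$ such that $\X(f)=\kappa f$ for some polynomial $\kappa$. This
polynomial is the {\it cofactor}, and its degree is at most $n-1$. A {\it
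rational first integral} is a non--constant $\phi\in\C(x,y)$ with
$\X(\phi)=0$. A system with such an integral has infinitely many invariant
curves. The question is how many the other systems can have. We denote by
$\N(k)$ the number of invariant curves of degree at most $k$.

For straight lines the maximum is $3n$, including the line at infinity
\cite{AGL,Per}. The cubic systems which attain it were classified by Llibre
and Vulpe \cite{LV}.

For curves of arbitrary degree, Darboux \cite{Dar} and Jouanolou \cite{Jou}
showed that $n(n+1)/2+2$ invariant curves force a rational first integral. The
bound comes from the dimension of the space of possible cofactors. It has been
refined by taking into account multiplicities \cite{CLP,LZ} and Newton
polygons \cite{Che}, but these refinements are still quadratic in $n$.

Using extactic curves, Pereira \cite{Per} (see also \cite{LP}) bounded the
number of invariant curves of degree $k$ by a quantity of order $nk^3$. This
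improves on the quadratic bound only for $k$ up to the order of $n^{1/3}$.
Linear bounds are also known when the union of the curves is nodal \cite{CL}
or contains no dicritical singular point \cite{Car}, because then the sum of
the degrees is at most $n+2$.

We show that the linear bound for straight lines persists, up to an absolute
constant, for curves of every degree.

\begin{main}
There is an absolute constant $A$ such that the following statements hold for
every system \eqref{sys} of degree $n$ without a rational first integral and
every integer $k\ge1$.
\begin{itemize}
\item[(a)] At most $An$ invariant curves have degree between $k$ and $2k$.
\item[(b)] $\N(k)\le An\log(2+k/n)$.
\item[(c)] If the singularities of the foliation defined by \eqref{sys} on
$\PP^2$ can be reduced by $\sigma$ blow-ups, then
$$
\N(k)\le An\left[\log(2+\sigma/n^2)+\log\log(16+k/n)\right].
$$
\end{itemize}
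\end{main}

The linear growth in $n$ cannot be improved. For $n\ge2$ the system
$\dot x=x^n-2$, $\dot y=y$ has $n$ vertical invariant lines. It has no rational
first integral, since the ratio of the eigenvalues at $(2^{1/n},0)$ is
irrational. Thus (b) has the optimal order for $k=O(n)$.

By (b), a system can have $\epsilon n^2$ invariant curves, for a fixed
$\epsilon>0$, only if one of them has degree exponential in $n$. If every
singular point is reduced or radial, then $\sigma\le 3n^2$, and by (c) this
degree must be doubly exponential. We do not prove that the factor depending on
$k$ can be removed from (b). Statement (a) is uniform in $k$, and it implies
that any invariant curve is defined over an extension of degree at most $An$ of
the field of coefficients (Corollary~\ref{galois}).

The proof has two parts. In Section~3 we show that many invariant curves, once
separated by blow-ups, have small self-intersections. Here we combine
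Bogomolov's lemma with the positivity of a second Chern class, as in
\cite{Miy}. In Section~4 we use this to build a small space of polynomials in
which each curve divides a subspace of half the dimension, and we take its
Wronskian. The Wronskian is the extactic curve of \cite{Per}, and the use of
bases adapted to each curve recalls \cite{CZ}. The new point is the
construction of the space. It comes from a rank two bundle with very few
sections on each invariant curve, however large the genus. Bundles with this
behaviour on curves are familiar from the theory of Ulrich sheaves \cite{ES}.
Statements (a), (b) and (c) are proved in Sections~5, 6 and~7.

\section{Invariant curves on blow-ups of the projective plane}

From now on system \eqref{sys} has no rational first integral, so it has
finitely many invariant curves \cite{Jou}. Constants implied by $O(\cdot)$ are
absolute. We use $n$ only as an upper bound for the degree of the system.
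Dividing $P$ and $Q$ by their greatest common divisor loses at most $n$
invariant curves, so we assume that they are coprime. The system then defines a
foliation $\F$ of degree $r$ on $\PP^2$, with $1\le r\le n$.

A surface $S$ is {\it admissible} if it is obtained from $\PP^2$ by a sequence
of blow-ups, each at a singular point of the transformed foliation. Let $s$ be
the number of centres $p$, proper or infinitely near. Let $H$ be the class of a
line and $E_p$ the total transform of the exceptional curve of $p$. These
classes form an orthogonal basis of ${\rm Pic}(S)$, with $H^2=1$, $E_p^2=-1$,
and $K_S=-3H+\sum E_p$.

For a centre $p$ we use the following numbers:
\begin{itemize}
\item $\eps_p=1$ if the exceptional curve of $p$ is invariant, and $\eps_p=0$
otherwise;
\item $\chi_p=1$ if another centre lies on that curve, and $\chi_p=0$
otherwise;
\item $a_p=\nu_p-\eps_p\ge0$, where $\nu_p\ge1$ is the order of the foliation
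at $p$.
\end{itemize}
If $\eps_p=0$, then $a_p\ge1$. If $\eps_p=0$ and $a_p=1$, then $p$ is radial and
its exceptional curve contains no singular point. Hence
\begin{equation}\label{local}
\eps_p+a_p^2\ge1,\qquad \eps_p(1+\chi_p)+a_p^2\ge1+\chi_p .
\end{equation}

We recall three standard facts, see \cite[Chapters 1 and 2]{Bru}.
\begin{itemize}
\item[(F1)] On $S$ the canonical class $K_\F$ and the normal class $N_\F$
satisfy $K_\F=K_S+N_\F=(r-1)H-\sum a_pE_p$.
\item[(F2)] On $\PP^2$ the sum of the Milnor numbers of $\F$ is $r^2+r+1$, and
blowing up $p$ subtracts $a_p^2+a_p-1$ from it. So on $S$ this sum is
$R=K_\F^2+3r+s-\sum a_p$.
\item[(F3)] A smooth invariant curve $C\subset S$ of genus $g$ satisfies
$K_\F\cdot C=2g-2+Z$, where $Z$ is non--negative and at most the sum of the
Milnor numbers of $\F$ at the points of $C$.
\end{itemize}

Consider a family of invariant curves $f_i=0$, with degrees $k_i$ and geometric
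genera $g_i$. It is {\it separated} on $S$ if the strict transforms
$C_i=k_iH-\sum m_{ip}E_p$ are smooth and pairwise disjoint. In this case we put
$$
c_i=-C_i^2=\sum_p m_{ip}^2-k_i^2,\qquad D=\sum C_i,\qquad T=\sum k_i,\qquad
c=\sum c_i=-D^2 .
$$
By the Hodge index theorem at most one $c_i$ is negative. From (F1), (F3) and
the genus formula for plane curves we get
\begin{equation}\label{genus}
2g_i-2\le k_i\min(n-1,\,k_i-3).
\end{equation}

Only one invariant branch passes through a regular point of $\F$, and it is
smooth. So we can separate any family by blowing up exactly the proper and
infinitely near points at which its union has multiplicity $M_p=\sum_i
m_{ip}\ge2$. The resulting surface is admissible. We call it the {\it minimal
surface} of the family.

\section{Necessary conditions for the existence of many invariant curves}

We use the Bogomolov--Sommese theorem \cite[Corollary 6.9]{EV}: if $B$ is a
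simple normal crossing divisor on a smooth complex projective surface, then no
invertible subsheaf of $\Omega^1(\log B)$ is big.

\begin{lemma}\label{BS}
If a family with $T>n+2$ is separated on an admissible surface $S$, then
$$
c+\sum_p\eps_p(1+\chi_p)\le 3s+K_\F^2 .
$$
\end{lemma}

\begin{proof}
Let $B$ be the sum of $D$ and of the invariant irreducible exceptional curves.
Put
$$
\Phi=\sum_{C\subset B}(-C^2)-3s-K_\F^2,
$$
where $C$ runs over the components of $B$. The strict transform of the
exceptional curve of $p$ has self-intersection at most $-1-\chi_p$. So it
suffices to show that $\Phi\le0$.

The components of $B$ are smooth. A point $p$ at which $B$ does not have normal
crossings lies on at least two of them, so it is singular for $\F$. Blow it up,
and add the new exceptional curve to $B$ if it is invariant. Then $\Phi$
increases by at least $2+\eps_p-3+a_p^2$, which is non--negative by
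\eqref{local}. After finitely many steps we may assume that $B$ has simple
normal crossings, with $\delta$ nodes, say.

Put $M=B-N_\F$. Since $B$ is invariant, a local $1$--form defining $\F$,
divided by a local equation of $B$, is a logarithmic form with isolated zeros.
We obtain a section of $\Omega^1(\log B)\otimes\mathcal O(-M)$ with isolated
zeros, so this bundle has $c_2\ge0$. Moreover $c_2(\Omega^1(\log B))$ is the
Euler characteristic of $S\setminus B$, which equals
$3+s+B\cdot(K_S+B)-\delta$. Therefore
$$
0\le 3+s-\delta+N_\F\cdot(K_S+B)+M^2 .
$$
We have $M\cdot H=T-r-2>0$ and $M$ is not big, so $M^2\le0$. Multiplying the
last inequality by $2$ and adding $-M^2\ge0$ gives
$$
2\delta\le 6+2s+2N_\F\cdot(K_S+B)+M^2=6+2s+B^2+K_\F^2-K_S^2 .
$$
Since $K_S^2=9-s$ and $2\delta-B^2=\sum(-C^2)$, this says that $\Phi\le-3$.
\end{proof}

On the minimal surface of a family we put
$$
u_p=M_p/T,\qquad \mu=\sum_pu_p,\qquad c^+=\sum_i\max(c_i,0).
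$$

\begin{proposition}\label{neg}
Consider a family of invariant curves of degree at most $k$ on its minimal
surface. Put $e=n+k$ and assume that $T\ge10^4e$. Then:
\begin{itemize}
\item[(i)] $s\le4000\mu e$ and $c^+\le4000\mu e$;
\item[(ii)] $1\le\mu\le2\min(n+2,k)$;
\item[(iii)] the members of degree at most $\mu/2$ have total degree at most
$16000e$.
\end{itemize}
\end{proposition}

\begin{proof}
{\bf Step 1.} The class $C_i-(k_i/T)D$ is orthogonal to $H$. Computing its
square in two ways, we get
$$
w_i:=\sum_p(m_{ip}-k_iu_p)^2=c_i\Big(1-\frac{2k_i}T\Big)+c\,\frac{k_i^2}{T^2}.
$$
Divide by $1-2k_i/T$, sum over $i$, and use $k_i/T\le10^{-4}$. This yields
$c\ge0.999\sum w_i\ge0$. Consequently $c_i\le1.001w_i$ and $c^+\le1.01c$. Also
$\sum u_p^2=1+c/T^2\ge1$ and $u_p\le1$, so $\mu\ge1$.

{\bf Step 2.} We have $K_S\cdot D=(\mu-3)T$, so adjunction gives
\begin{equation}\label{adj}
\mu T=\sum(2g_i-2+3k_i)+c .
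\end{equation}
As the $C_i$ are disjoint, (F3) and \eqref{adj} give $K_\F\cdot D\le\mu T-c+R$.
Put $y=(r-1)/T\le10^{-4}$ and
$$
Y=-(K_\F-yD)^2=\sum_p\big(a_p-(r-1)u_p\big)^2 .
$$
Then
$$
K_\F^2+Y=2y\,K_\F\cdot D+y^2c\le2n\mu+R/100 .
$$
We combine this first with (F2) and then with Lemma~\ref{BS}:
\begin{align}
0.99R+Y+\sum a_p&\le s+5n\mu,\label{A}\\
c+Y+\sum\eps_p(1+\chi_p)&\le3s+2n\mu+R/100\le3.02s+3n\mu .\label{B}
\end{align}

{\bf Step 3.} Call a centre $p$ {\it rare} if $u_p\le1/(100e)$. At most
$100\mu e$ centres are not rare. Since the $m_{ip}$ and $a_p$ are integers, a
rare centre satisfies
$$
\sum_i(m_{ip}-k_iu_p)^2\ge0.98M_p\ge1.96,\qquad
\big(a_p-(r-1)u_p\big)^2\ge0.98a_p^2 .
$$
Let $s_0$ and $s_1$ be the numbers of rare centres with $\chi_p=0$ and
$\chi_p=1$, respectively. By Step~1 and \eqref{local}, the left--hand side of
\eqref{B} is at least
$$
1.95(s_0+s_1)+0.98(s_0+2s_1)=2.93s_0+3.91s_1 .
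$$

Now let $p$ be rare with $\chi_p=0$. If $a_p\ge1$, it contributes at least
$1.98$ to $Y+\sum a_p$. If $a_p=0$, then by (F2) the singular points on its
exceptional curve contribute at least $2$ to $R$. The exceptional curves of
centres with $\chi_p=0$ are pairwise disjoint. So the left--hand side of
\eqref{A} is at least $1.98s_0$.

Adding \eqref{A} to twice \eqref{B}, we get
$$
7.8(s-100\mu e)\le7.8(s_0+s_1)\le7.04s+11\mu e .
$$
Hence $s\le1100\mu e$. Then \eqref{B} gives $c^+\le1.01c\le3400\mu e$, which
proves (i). In particular $c\le\mu T/2$, and (ii) follows from \eqref{genus}
and \eqref{adj}.

{\bf Step 4.} Let $J$ index the members with $k_i\le\mu/2$. Put
$D_J=\sum_JC_i$, $T_J=\sum_Jk_i$ and $z=T_J/T$. The class $D_J-zD$ is orthogonal
to $H$, and
$$
-(D_J-zD)^2=(1-z)^2\sum_{i\in J}c_i+z^2\sum_{i\notin J}c_i\le c^+ .
$$
The Cauchy--Schwarz inequality for its $s$ coordinates gives
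$\mu T_J-\sum_J\sum_pm_{ip}\le\sqrt{sc^+}$. For $i\in J$ we have
$\sum_pm_{ip}\le k_i^2+c_i\le\mu k_i/2+c_i$. Therefore
$\mu T_J/2\le c^++\sqrt{sc^+}\le8000\mu e$, which is (iii).
\end{proof}

\section{Spaces of polynomials adapted to a family of invariant curves}

The first lemma is a form of the extactic argument of \cite{Per}.

\begin{lemma}\label{wr}
Let $V$ be a space of dimension $v\ge1$ of polynomials of degree at most $t$.
Let $f_i=0$ be distinct invariant curves and $x_i$ positive integers. Suppose
that, for each $i$, the multiples of $f_i^{x_i}$ in $V$ form a subspace of
dimension at least $v/2$. Then $\sum x_ik_i\le2t+vn$.
\end{lemma}

\begin{proof}
Take a basis $h_1,\dots,h_v$ of $V$ and put $W=\det(\X^{a-1}h_b)_{1\le a,b\le
v}$. The field of constants of the derivation $\X$ of $\C(x,y)$ is $\C$, so the
Wronskian $W$ is not zero. Its degree is at most $vt+\binom v2(n-1)$. A change
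of basis multiplies $W$ by a non--zero constant, and $\X$ preserves the ideal
$(f_i^{x_i})$. Choosing for each $i$ a basis which contains at least $v/2$
multiples of $f_i^{x_i}$, we see that $W$ vanishes to order at least $x_iv/2$
along $f_i=0$. The lemma follows by comparing degrees.
\end{proof}

\begin{lemma}\label{hecke}
Let $C$ be the normalization of an irreducible plane curve of degree $d$ and
genus $g$. Let $L_1$ and $L_2$ be line bundles on $C$ of degrees
$d_1,d_2\ge2g-1$. Let $\Delta$ be the set of $bd$ points cut out on $C$ by a
generic plane curve $\Gamma$ of degree $b$. At each $z\in\Delta$ impose a
generic linear condition $\ell_z$ on the fibre of $L_1\oplus L_2$. Then the
sections of $L_1\oplus L_2$ which satisfy all these conditions form a space of
dimension at most
$$
\max\big\{d_1+d_2+2-2g-bd,\ \ h^0(L_1(-\Delta))+h^0(L_2(-\Delta))\big\}.
$$
\end{lemma}

\begin{proof}
The data $(\Gamma,(\ell_z))$, with $\Gamma$ transversal to the curve, form an
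irreducible variety $\mathcal P$. The same data with a marked point $z\in\Delta$
form a finite cover $\mathcal P'$ of $\mathcal P$. This cover is irreducible,
because the curves $\Gamma$ through a given point form a linear system.
Consider the constructible subset of $\mathcal P'$ on which the condition at
the marked point, as a functional on $H^0(L_1\oplus L_2)$, is a linear
combination of the other conditions.

If this subset is not dense, then for generic data the $bd$ conditions are
independent. The Riemann--Roch theorem gives the first number.

If it is dense, it contains the preimage of a dense open subset of $\mathcal
P$. Take data in this open subset and any $z\in\Delta$. We can perturb $\ell_z$
and keep everything else fixed. So a section which satisfies the other
conditions satisfies two independent conditions at $z$, and hence vanishes at
$z$. Thus every solution vanishes on $\Delta$, which gives the second number.
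\end{proof}

In the next statement $\Pi$ is either the class $H$, or a class
$\sum\lambda_pE_p$ with integers $\lambda_p\ge0$. We put $|\Pi|^2=0$ in the
first case and $|\Pi|^2=\sum\lambda_p^2$ in the second. In both cases
$\pi_i:=\Pi\cdot C_i\ge0$.

\begin{proposition}\label{key}
Consider a family of invariant curves of degree at most $k$, separated on an
admissible surface $S$, with all $c_i\ge0$. Put $m=\min(n,k)$. Let $I$ and $J$
be disjoint sets of indices, and let $q$ and $x_i$ be positive integers such
that
\begin{align}
\sum_{i\in I}(x_i\pi_i-x_i^2c_i)&\ge4q+6mk+|\Pi|^2,\label{H1}\\
x_i\pi_i+x_i^2c_i&\le q\qquad\text{for every } i\in J.\label{H2}
\end{align}
Then
$$
\sum_{i\in J}x_ik_i\le2\sum_{i\in I}x_ik_i+2m+2qn .
$$
\end{proposition}

\begin{proof}
{\bf Step 1: a space of pairs.} Put $F=\sum_Ix_iC_i$ and $t=F\cdot H\ge1$, and
let
$$
L_1=F+mH,\qquad L_2=K_S+F+\Pi+H .
$$
We regard the sections of $L_1$ and $L_2$ as forms on $\PP^2$, of degrees $t+m$
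and $t-2+\Pi\cdot H$. Both bundles have $h^2=0$, since $(K_S-L_a)\cdot H<0$. In
the sum of their Riemann--Roch formulas the terms $F\cdot K_S$ cancel, and we
get
$$
h^0(L_1)+h^0(L_2)\ge2+F^2+F\cdot\Pi+(m+1)t+\tfrac12m(m+3)
+\tfrac12(\Pi+H)\cdot(\Pi+H+K_S).
$$
The last term is $-1$ for $\Pi=H$, and $-1-\sum\binom{\lambda_p+1}2$ otherwise.
So it is at least $-1-|\Pi|^2$.

Choose a generic plane curve $\Gamma$ of degree $m+1$, and generic forms
$\alpha$ and $\beta$ of degrees $m+k$ and $2m+k+2-\Pi\cdot H$. Define
$$
V=\{(h_1,h_2)\in H^0(L_1)\oplus H^0(L_2):\ \alpha h_1+\beta h_2=0\ \text{ on }
\Gamma\}.
$$
The form $\alpha h_1+\beta h_2$ has degree $t+2m+k$. Its vanishing on $\Gamma$
imposes at most $(m+1)(t+2m+k)+1$ linear conditions. As $(m+1)(2m+k)\le6mk$,
condition \eqref{H1} gives
$$
\dim V\ge F^2+F\cdot\Pi-|\Pi|^2-6mk\ge4q .
$$

{\bf Step 2: vanishing along $C_i$.} Fix $i\in J$. For an integer $x\ge0$ let
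$V_x\subset V$ consist of the pairs in which both forms are divisible by
$f_i^x$. If we divide such a pair by $f_i^x$, the quotient still satisfies the
equation on $\Gamma$. So, by restriction to $C_i$, the space $V_x/V_{x+1}$
embeds in the space of sections of
$$
(L_1-xC_i)|_{C_i}\oplus(L_2-xC_i)|_{C_i}
$$
which satisfy the condition $\alpha(z)h_1(z)+\beta(z)h_2(z)=0$ at every point
$z$ of $\Delta=\Gamma\cap C_i$.

The set $\Delta$ is a complete intersection of degrees $m+1$ and $k_i$, so it
imposes independent conditions on forms of any degree at least $m+k_i-1$.
Hence $\alpha$ and $\beta$ take generic values on $\Delta$. Since $F\cdot
C_i=0$, the two line bundles have degrees
$$
d_1=mk_i+xc_i,\qquad d_2=2g_i-2+k_i+\pi_i+(x+1)c_i .
$$
By \eqref{genus} we have $mk_i\ge2g_i-1$. So both degrees are at least
$2g_i-1$, and Lemma~\ref{hecke} applies with $b=m+1$. We need it only for the
finitely many pairs $(i,x)$ with $i\in J$ and $x<x_i$.

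The first number in that lemma equals $\pi_i+(2x+1)c_i$. The second is no
larger, because
$$
d_1-(m+1)k_i\le xc_i-1,\qquad d_2-(m+1)k_i\le\pi_i+(x+1)c_i-1,
$$
and a line bundle of degree $d$ on a curve has at most $\max(0,d+1)$
independent sections. Summing over $0\le x<x_i$ and using \eqref{H2}, we find
that $V_{x_i}$ has codimension at most $x_i\pi_i+x_i^2c_i\le q$ in $V$.

{\bf Step 3: a space of polynomials.} Either the image or the kernel of the
projection $(h_1,h_2)\mapsto h_1$ on $V$ has dimension at least $2q$. Each of
them is a space of forms of degree at most $t+m$. In each of them, for $i\in
J$, the multiples of $f_i^{x_i}$ have codimension at most $q$. Take a subspace
of dimension exactly $2q$, dehomogenize, and apply Lemma~\ref{wr}.
\end{proof}

\section{Invariant curves of comparable degrees}

\begin{lemma}\label{range}
Let a family be separated on an admissible surface, let $\gamma>0$, and let $k$
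be a positive integer. At most $300n$ members satisfy $0\le c_i\le\gamma$ and
$\sqrt{2\gamma k}\le k_i\le k$.
\end{lemma}

\begin{proof}
We apply Proposition~\ref{key} to these members with $\Pi=H$, $q=2k$ and
$x_i=\lfloor k/k_i\rfloor$. Then $\pi_i=k_i$, $k/2\le x_ik_i\le k$ and
$x_ic_i\le k_i/2$. So \eqref{H2} holds, and each term of the sum in \eqref{H1}
is at least $k/4$.

We may assume that there are more than $24n+32$ such members. Let $I$ index
$24n+32$ of them and let $J$ index the rest. Then \eqref{H1} holds, and we
obtain $|J|k/2\le2|I|k+2k+4kn$. Hence $|I|+|J|\le128n+164\le300n$.
\end{proof}

\begin{theorem}\label{thA}
For every integer $d\ge1$, the number of invariant curves of degree between $d$
and $2d$ is $O(n)$.
\end{theorem}

\begin{proof}
Take the family of all these curves on its minimal surface. If $T<10^4(n+2d)$,
their number is at most $T/d=O(n)$. Otherwise Proposition~\ref{neg} with $k=2d$
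gives
$$
c^+=O\big(\min(n,d)(n+d)\big)=O(nd).
$$
So only $O(n)$ members have $c_i>d/4$, and at most one has $c_i<0$.
Lemma~\ref{range} with $k=2d$ and $\gamma=d/4$ bounds the number of the others.
\end{proof}

This is statement (a) of the Main Theorem. The next consequence replaces the
quadratic bound of \cite{Per} for the field of definition by a linear one. By
the example in Section~1, its order is optimal.

\begin{corollary}\label{galois}
If $P$ and $Q$ have coefficients in a subfield $\mathbb K$ of $\C$, then every
invariant curve, whatever its degree, is defined over an extension of $\mathbb
K$ of degree $O(n)$.
\end{corollary}

\begin{proof}
Normalize the equation $f$ so that one coefficient is $1$. The conjugates of
$f$ under ${\rm Aut}(\C/\mathbb K)$ define distinct invariant curves of the
same degree, so there are $O(n)$ of them. Their number is the degree over
$\mathbb K$ of the field generated by the coefficients of $f$.
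\end{proof}

\section{Invariant curves of degree at most $n$}

Theorem~\ref{thA} gives $\N(n)=O(n\log 2n)$. In this section we remove the
logarithm by using a class $\Pi$ which has smaller degree than $H$ on the
curves.

Take the family of all invariant curves of degree at most $n$, on its minimal
surface $S$. We may assume that $T\ge2\cdot10^4n$. By Proposition~\ref{neg} we
have $\mu\ge1$, $s=O(\mu n)$ and $c^+=O(\mu n)$, and only $O(n)$ members have
degree at most $\mu/2$. Every other member has degree in $[d,2d]$ for some
power of two $d$ with $\mu/4<d\le n$. For such a $d$ put
$$
\tau=(\mu/d)^{1/4}+(d/n)^{1/4}.
$$
The sum of $\tau$ over all these $d$ is $O(1)$. So it suffices to prove that
$O(\tau n)$ members have degree in $[d,2d]$. From the definition of $\tau$ we
get
\begin{equation}\label{tau}
\tau<3,\qquad \tau n\ge\tau d\ge1,\qquad \tau^3n\ge1/3,\qquad
d^2+\mu n\le18\tau^2nd .
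\end{equation}
The number of members with $c_i>\tau d/2$ is $O(\mu n/(\tau d))=O(\tau n)$.

Let $C_1,\dots,C_j$ be the members with $d\le k_i\le2d$ and $0\le c_i\le\tau
d/2$. We suppose that $j\ge\Lambda\tau n$, where $\Lambda$ is a sufficiently
large absolute constant, and we derive a contradiction.

\subsection{Intersections at points of small multiplicity}

Put $T'=\sum_{i\le j}k_i$ and $M'_p=\sum_{i\le j}m_{ip}$. Call a centre $p$ {\it
heavy} if $M'_p>\tau T'$, and {\it light} otherwise. Since
$\sum_p(M_p')^2=(T')^2+\sum_{i\le j}c_i\le3(T')^2$, the number $h$ of heavy
centres is at most $3/\tau^2$. By \eqref{tau}, for large $\Lambda$ we have
\begin{equation}\label{hh}
h+2\le21/\tau^2,\qquad j\ge8(h+2),\qquad (j/4-2)d\ge n .
\end{equation}

\begin{lemma}\label{light}
The sum $\Theta=\sum_{p\ \rm light}(M'_p)^2$ is at least $j^2/(16(h+2))$.
\end{lemma}

\begin{proof}
Suppose that it is smaller. Multiplicities do not increase under blowing up, so
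we can form the surface $\bar S$ by blowing up only the heavy centres. Its
Picard group has rank $h+1$. For $i\ne l$ the strict transforms on $\bar S$
satisfy
$$
\bar C_i\cdot\bar C_l=\sum_{p\ \rm light}m_{ip}m_{lp}.
$$
Form a graph on $\{1,\dots,j\}$ by joining $i$ and $l$ when this number is not
zero. The sum of the valencies is at most $\Theta$. So any set of at least
$j/2$ vertices induces a subgraph of average valency less than $j/(8(h+2))$.

{\bf Case $\bar C_i^2\ne0$ for at least $j/2$ indices.} By Tur\'an's theorem and
\eqref{hh}, at least $2(h+2)$ of these indices are pairwise not joined. Their
classes are pairwise orthogonal and have non--zero squares, so they are
linearly independent. This contradicts the rank of ${\rm Pic}(\bar S)$.

{\bf Case $\bar C_i^2=0$ for at least $j/2$ indices.} One of these indices, say
$1$, is joined to at most $j/16$ of the others. So at least $j/4$ curves,
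including $\bar C_1$, have square zero and are orthogonal to $\bar C_1$. By the
Hodge index theorem their classes are proportional, and hence the curves are
pairwise disjoint.

Let $\bar C_2$ be another of them and put $\phi=f_1^{k_2}/f_2^{k_1}$. The
divisor of $\phi$ on $\bar S$ is $k_2\bar C_1-k_1\bar C_2$, because the
difference is exceptional and numerically trivial. Thus $\phi$ is a non--zero
constant on each of the remaining curves, of which there are at least $j/4-2$.
So $\X(\phi)/\phi=k_2\kappa_1-k_1\kappa_2$ vanishes on them, where $\kappa_1$
and $\kappa_2$ are the cofactors. This polynomial has degree at most $n-1$,
while by \eqref{hh} the curves have total degree at least $n$. Hence
$\X(\phi)=0$, and $\phi$ is a rational first integral. This is a contradiction.
\end{proof}

\subsection{The choice of the class $\Pi$}

Put $y=\tau T'/\Theta$, and start with $\lambda_p=\lceil yM'_p\rceil$ for light
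$p$ and $\lambda_p=0$ for heavy $p$. Then $\sum\lambda_pM'_p\ge\tau T'$.
Lowering a positive $\lambda_p$ by one decreases this sum by at most $\tau T'$.
After some such steps we reach a class $\Pi=\sum\lambda_pE_p$ with
$$
\tau T'\le\sum_{i\le j}\pi_i=\sum_p\lambda_pM'_p\le2\tau T' .
$$
By Lemma~\ref{light}, \eqref{tau} and \eqref{hh},
$$
|\Pi|^2\le2y^2\Theta+2s\le128\tau^2(h+2)d^2+2s=O(d^2+\mu n)=O(\tau^2nd).
$$

We apply Proposition~\ref{key} to $C_1,\dots,C_j$, with $k=2d$ and all $x_i=1$.
Let $I$ index the $\lceil j/20\rceil$ curves with the largest values of
$\pi_i$, and let $J$ index the rest. For $i\in J$ we have
$\pi_i\le2\tau T'/|I|\le80\tau d$. So \eqref{H2} holds with
$q=\lceil81\tau d\rceil\le82\tau d$.

The mean of $\pi_i$ over $I$ is at least $\tau T'/j\ge\tau d$. Hence
$$
\sum_{i\in I}(\pi_i-c_i)\ge\tfrac12|I|\tau d\ge\tfrac1{40}\Lambda\tau^2nd .
$$
By \eqref{tau} the right--hand side of \eqref{H1} is $O(\tau^2nd)$, with a
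constant independent of $\Lambda$. So \eqref{H1} holds for large $\Lambda$.
The proposition gives $|J|\le4|I|+4+164\tau n$, and therefore
$$
j\le j/4+9+164\tau n .
$$
Since $\tau n\ge1$, this contradicts $j\ge\Lambda\tau n$. We have shown that
$\N(n)=O(n)$.

For $k>n$ the interval $[n,k]$ is covered by $\lceil\log_2(k/n)\rceil$ intervals
of the form $[d,2d]$. Together with Theorem~\ref{thA}, this proves statement (b)
of the Main Theorem.

\begin{theorem}\label{thB}
For every $k\ge1$ we have $\N(k)=O\big(n\log(2+k/n)\big)$.
\end{theorem}

\section{Systems with a short reduction of singularities}

A singular point is {\it reduced} if its linear part has eigenvalues
$\lambda_1\ne0$ and $\lambda_2$ such that $\lambda_2/\lambda_1$ is not a
positive rational number. By Seidenberg's theorem there is an admissible
surface on which all singular points are reduced. At most two invariant
branches pass through a reduced singular point, and they are smooth and
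transversal. For both facts see \cite[Chapter 1]{Bru}.

Suppose that such a surface is obtained by $\sigma$ blow-ups. By (F2) it
contains at most $3n^2+\sigma$ singular points. Blowing up each of them once,
we get an admissible surface with $s\le2\sigma+3n^2$ on which all invariant
curves are separated.

Discard the curve with $c_i<0$, if there is one. If the remaining curves have
total degree at most $n+2$, there is nothing to prove. Otherwise
Lemma~\ref{BS} gives
$$
\sum c_i\le3s+n^2\le6\sigma+10n^2 .
$$
So at most $n$ curves have $c_i>\gamma$, where
$\gamma=\lceil10n+6\sigma/n\rceil$.

For $l\ge0$ put $d_l=2\gamma\cdot2^{2^l}$, so that $\sqrt{2\gamma d_{l+1}}=d_l$.
By Lemma~\ref{range}, at most $300n$ curves with $0\le c_i\le\gamma$ have degree
in $[d_l,d_{l+1}]$. The interval $[d_0,k]$ is covered by
$O(\log\log(16+k/n))$ such intervals. Finally, Theorem~\ref{thB} gives
$\N(d_0)=O(n\log(2+\sigma/n^2))$. We obtain statement (c), which completes the
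proof of the Main Theorem.

\begin{theorem}
If the singularities of $\F$ can be reduced by $\sigma$ blow-ups, then
$$
\N(k)=O\big(n\log(2+\sigma/n^2)+n\log\log(16+k/n)\big).
$$
\end{theorem}

\end{document}
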